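\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\rev}{\operatorname{rev}}
\newcommand{\nxt}{\operatorname{next}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem*{wrn}{Warning}

\title{Local extrema of labeled quadrangulations:\\ bijections with trees and with colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
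Eulerian orientations of planar quartic maps are dual to quadrangulations carrying a height function. Albenque, Duchi and Schabanel recently encoded these objects, and their versions with a boundary, by unary-binary trees. They conjectured that the local minima and maxima of the height function are jointly distributed as the right and left leaves of the tree, and asked for a bijection that preserves these statistics. We construct such a bijection. Its main step describes a labeling by the positions and heights of its local minima, and then reverses these heights.

The same operation gives a second result, valid on an orientable surface of any genus: the numbers of local minima, of local maxima and of other vertices are jointly distributed as the numbers of vertices whose height is~$0$, $1$ and~$2$ modulo~$3$. In the planar case, we deduce the three-variable generating function for both statistics.
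\end{abstract}

\section{Introduction}

This paper answers a question of Albenque, Duchi and Schabanel~\cite{ADS} about the ice model on planar maps. Recall that an orientation of a $4$-regular map is \emph{Eulerian} if every vertex has two incoming and two outgoing edges. On the sphere, such an orientation amounts to a \emph{height function} on the dual quadrangulation, that is, a labeling of the vertices by integers that differ by exactly~$1$ along each edge, up to a global shift. The faces that are oriented clockwise and counterclockwise correspond to the local minima and the local maxima of the height function.

The enumeration of planar Eulerian orientations was raised as a combinatorial problem in~\cite{BBDP} and solved by Bousquet-M\'elou and Elvey Price~\cite{BE20}. In the quartic case, it is also part of the six-vertex model~\cite{Kostov,EZ}. Rooted quartic Eulerian orientations, counted by vertices, have generating function $(t-3t^2-R)/(3t^2)$, where
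\begin{equation}\label{eqR}
t=\sum_{n\ge0}\frac1{n+1}\binom{2n}{n}\binom{3n}{n}R^{n+1}.
\end{equation}
The number of clockwise faces was taken into account in~\cite{BE25}. Bousquet-M\'elou and Elvey Price observed that their series also count trees, and a bijection was found in~\cite{ADS}. It involves the following objects.

The \emph{charge} of a rooted plane unary-binary tree is its number of binary nodes minus its number of unary nodes. The tree is \emph{well-charged} if no inner node is the root of a subtree of charge~$0$. We let~$\cT_k$ be the set of well-charged trees of charge~$k$, so that~$\cT_0$ only contains the tree reduced to a leaf. In the other trees, a leaf is \emph{left} or \emph{right} if it is the left or right child of a binary node, and \emph{unary} otherwise.

On the side of maps, there are two families, both introduced in~\cite{BE20}. Let $k\ge 1$.
\begin{itemize}
\item A \emph{patch} is a connected map with a height function, a distinguished \emph{outer} face whose corners are alternately labeled~$0$ and~$1$, and a distinguished outer corner labeled~$0$. All its other faces have degree~$4$. We let~$\cP_k$ be the set of planar patches of outer degree~$2k$.
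\item A \emph{D-patch} is a planar map with a height function and a root vertex~$\rho$ labeled~$0$, all of whose neighbors are labeled~$1$. Its faces are quadrangles or digons, every digon is incident to~$\rho$, and one digon is distinguished. We let~$\cP_{-k}$ be the set of D-patches with~$k$ digons.
\end{itemize}
For a patch~$P$, we set
$$\ext(P)=\big(\#\text{local minima},\ \#\text{local maxima},\ \#\text{other vertices}\big).$$
We use the same definition for a D-patch, except that~$\rho$ is not counted and that its neighbors are always counted in the third coordinate. Closing the outer digon identifies the elements of~$\cP_1$, apart from the one-edge map, with rooted quartic Eulerian orientations.

The bijection of~\cite{ADS} between~$\cP_k$ and~$\cT_k$ matches vertices with leaves. Its authors conjecture that, for every $k\neq0$, the pair formed by the numbers of local minima and maxima is distributed as the pair formed by the numbers of right and left leaves. Their bijection does not preserve these statistics, even if one only looks at minima, and they leave the construction of one that does as an open problem. Our first result settles both points.

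\begin{thm}[Extrema and leaves]\label{thmtree}
For every $k\in\Z\setminus\{0\}$, there is an explicit bijection from~$\cP_k$ to~$\cT_k$ that sends~$\ext$ to $(\#\text{right leaves},\ \#\text{left leaves},\ \#\text{unary leaves})$.
\end{thm}

Our second result has no restriction on the genus. Reducing a height function modulo~$3$ gives a proper $3$-coloring. We set $\col(P)=(n_0,n_1,n_2)$, where~$n_i$ is the number of vertices of~$P$ whose label is congruent to~$i$ modulo~$3$.

\begin{thm}[Extrema and colors]\label{thmcol}
For every $g\ge0$ and $k\ge1$, there is an explicit bijection~$\Psi$ from the set of patches of outer degree~$2k$ on the orientable surface of genus~$g$ to itself such that $\col\circ\,\Psi=\ext$.
\end{thm}

In the planar case, the common distribution can be computed. For $k\in\Z$, we set
\begin{equation}\label{eqB}
B_k(a,b,c)=\sum_{n}\frac1{2n-k}\binom{2n-k}{n}\sum_{i+j+l=n+1}\binom ni\binom nj\binom{n-k}{l}\,a^ib^jc^l,
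\end{equation}
where~$n$ runs over the integers such that $n\ge\max(0,k)$ and $2n>k$.

\begin{cor}[Enumeration]\label{corgf}
Let~$S$ be the unique power series in $\alpha$, $\beta$, $\gamma$ without constant term such that $S=B_0(\alpha-S,\beta-S,\gamma-S)$. For $k\neq0$, the generating function of~$\cP_k$, where $\alpha$, $\beta$, $\gamma$ mark the three coordinates of~$\ext$, is
$$W_k=B_k(\alpha-S,\beta-S,\gamma-S).$$
For $k\ge1$, it is also the generating function of~$\cP_k$ according to~$\col$.
\end{cor}

\bigskip
The obstacle to Theorem~\ref{thmtree} is that removing a high region from a quadrangulation creates new local maxima. We therefore perform the removals after applying the bijection of Miermont~\cite{Miermont} and Ambj{\o}rn--Budd~\cite{AB}, which turns local maxima into faces. Both statistics are then additive. However, the piece that we remove has its outer labels bounded from below, whereas a D-patch gives a map whose outer labels are bounded from above. We go from one condition to the other by a global change of the labels, which keeps the local minima at the same vertices and replaces each of their labels~$\lambda$ by $1-\lambda$.

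For Theorem~\ref{thmcol}, we use the same tools to take a map apart one layer at a time. There are three ways of removing a layer that are compatible with local extrema. Used in turn, they produce the same kind of layers as the obvious decomposition by heights, and this accounts for the period~$3$.

\paragraph{Related works.}
The proof of Theorem~\ref{thmtree} follows the plan of~\cite{ADS}: maps are sorted according to the face next to the root, in the same way as trees are sorted according to their root node. The cases in which one only deletes or cuts an edge are those of~\cite{ADS}. The cases that produce a patch together with a D-patch are treated there by extracting a subpatch, as in~\cite{BE20}; these are the ones that we replace.

The Miermont--Ambj{\o}rn--Budd bijection was already applied to Eulerian orientations in~\cite{BE20,BE25}, and its effect on local extrema was exploited in~\cite{AB}. The version with boundaries that we need is a special case of a construction of Bouttier, Fusy and Guitter~\cite{BFG}. The description of a labeling by sources and delays comes from~\cite{Miermont}. Our relabeling is, up to a reflection, an instance of rowmotion on a distributive lattice~\cite{BS,Propp}; see Remark~\ref{remrow}. Finally, the quadrangulations in which every face carries three labels form a different model, for which bijections were given by Budd~\cite{Budd} and Zonneveld~\cite{Zon}.

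\paragraph{Structure.}
Section~\ref{secprel} fixes the terminology and recalls the bijection of~\cite{Miermont,AB}. The relabeling is presented in Section~\ref{secrev}. We prove Theorem~\ref{thmtree} in Section~\ref{secdec}, Theorem~\ref{thmcol} in Section~\ref{seccol} and Corollary~\ref{corgf} in Section~\ref{secenum}. Section~\ref{secopen} lists some remaining questions.

\begin{wrn}
The \emph{root edge} of a patch is the edge that leaves the distinguished corner with the outer face on its left. This is the mirror image of the convention of~\cite{ADS,BE20}, which makes no difference to the statements above.
\end{wrn}

\section{Preliminaries}\label{secprel}

Our maps are drawn on closed oriented surfaces, which may be disconnected. A \emph{planar} map is connected and has genus~$0$. Loops and multiple edges are allowed. The auxiliary maps that we use may also have \emph{legs}, that is, dangling half-edges. A \emph{dart} is either a leg or an edge with an orientation, and every vertex is the origin of at least one dart. We write $\rev(h)$ for the reverse of a dart~$h$, with $\rev(h)=h$ for a leg, and $\nxt(h)$ for the dart that comes after $\rev(h)$ in clockwise order around its origin. The cycles of~$\nxt$ are the \emph{contours} of the faces. A contour has its face on the left, and so turns counterclockwise around it. Legs split corners, so that each dart is preceded by exactly one corner.

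A \emph{labeling} is an integer function~$\ell$ on the vertices that differs by \emph{at most}~$1$ along each edge. A dart that is not a leg is then \emph{ascending}, \emph{level} or \emph{descending}. A \emph{lower} neighbor of a vertex is a neighbor with a strictly smaller label, and a \emph{higher} neighbor is defined similarly. All our constructions commute with isomorphisms, so that they can be applied to maps with distinguished or named elements.

\subsection{Cutting and gluing}

Let~$M$ be a map, $U$ a set of vertices, and~$A$ the set of darts going from~$U$ to its complement. \emph{Cutting out}~$U$ produces two maps~$X$ and~$Y$.
\begin{itemize}
\item The map~$Y$ consists of the vertices of~$U$ with all their darts, the elements of~$A$ becoming legs. For $a\in A$, we let~$\partial(a)$ be the first element of~$A$ after~$a$ in the contour of its face in~$Y$.
\item The map~$X$ consists of the other vertices with all their darts, and of one new vertex, called a \emph{cap}, for each cycle of~$\partial$. The darts of this cap, in clockwise order, are the elements of the cycle. Each of them keeps the reverse that it had in~$M$.
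\end{itemize}
Conversely, let~$X$ be a map with distinguished vertices, the caps, such that no cap has a leg and no edge has both ends at caps. Let~$A$ be the set of darts of the caps. Let~$Y$ be a map whose legs include~$A$, in such a way that~$\partial$ is the clockwise order around the caps. Then $(X,Y)$ comes from a unique pair $(M,U)$, and we write $M=X\#Y$.

\begin{lem}\label{lemcut}
Let $M=X\#Y$.
\begin{enumerate}[label=(\roman*)]
\item The faces of~$M$ are in bijection with the faces of~$X$ together with the faces of~$Y$ that contain no element of~$A$. The contour of a face of~$X$ is obtained from the corresponding contour in~$M$ by replacing each maximal stretch spent in~$U$ by a corner of a cap.
\item The components of~$M$ and their genera are determined by those of~$X$ and~$Y$, and by the way the cycles of~$\partial$ are distributed among them. If~$Y$ is connected and there is a single cap, then~$M$ is planar if and only if~$X$ and~$Y$ are.
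\end{enumerate}
\end{lem}

\begin{proof}
A contour of~$M$ that enters~$U$ through $\rev(a)$ follows the contour of~$Y$ until it leaves~$U$ through~$\partial(a)$. In~$X$, we have $\nxt(\rev(a))=\partial(a)$. This proves~(i). The components of~$M$ are those of the graph that has a node for each component of~$X$ or~$Y$ and a link for each cap. By~(i), the Euler characteristic of a component of~$M$ is the sum of those of its pieces, minus twice the number of caps involved. This proves~(ii).
\end{proof}

\subsection{Turning local maxima into faces}

Let~$M$ be a labeled map. In each face~$f$, we add a vertex~$v_f$ whose label exceeds by~$1$ the largest label of~$f$. For each dart~$h$ of~$f$, with origin labeled~$i$, we draw inside~$f$ an edge~$e(h)$. It goes from the corner preceding~$h$ to the next corner of the contour labeled $i+1$, or to~$v_f$ if there is none. These edges can be drawn without crossings. We then erase the edges and legs of~$M$ and call~$Q(M)$ the result.

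\begin{thm}[{\cite[Section~2]{Miermont}, \cite[Theorem~1]{AB}}]\label{thmAB}
The mapping~$Q$ is a bijection from labeled maps to maps without legs, on the same surface, that carry a height function and whose faces have degree~$2$ or~$4$. Its inverse is given by a local rule in each face. Each face of~$Q(M)$ contains exactly one edge or leg of~$M$, and the face containing~$h$ lies to the right of~$e(h)$. Moreover,
\begin{itemize}
\item a leg lies in a digon;
\item an edge labeled $(i,i+1)$ lies in a quadrangle labeled $(i,i+1,i+2,i+1)$;
\item an edge labeled $(i,i)$, with darts~$h$ and~$\rev(h)$, lies in a quadrangle labeled $(i,i+1,i,i+1)$, whose upper corners are at the ends of~$e(h)$ and $e(\rev(h))$.
\end{itemize}
\end{thm}

The references treat connected maps without legs, in any genus in~\cite{Miermont}, and with the opposite sign for the labels. The extension to legs is immediate. Inserting~$j$ legs in a corner replaces the edge drawn from this corner by $j+1$ parallel edges, and a single vertex with~$j$ legs gives two vertices joined by~$j$ edges.

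Let us locate the local extrema of~$Q(M)$. Its local maxima are the vertices~$v_f$. Next, consider a corner~$c$ of~$M$ labeled~$i$, and the maximal run of corners with labels less than~$i$ that immediately precedes it in the contour. Then
\begin{equation}\label{eqrun}
\text{the edges that arrive at~$c$ are those drawn from the corners of this run labeled $i-1$.}
\end{equation}
In particular, a vertex of~$M$ has a lower neighbor in~$Q(M)$ if and only if it has one in~$M$.

We now add boundaries. A \emph{capped map} is a labeled map with distinguished vertices, called caps, that are labeled~$-1$, have no legs, and have all their neighbors labeled~$0$. A \emph{map with holes} is a map without legs, with a height function and with distinguished faces, called \emph{holes}, whose corners are alternately labeled~$0$ and~$1$. Its other faces have degree~$2$ or~$4$.

\begin{lem}\label{lemcap}
Deleting the caps from~$Q(M)$ defines a bijection $M\mapsto P$ from capped maps to maps with holes. A cap of degree~$k$ gives a hole of degree~$2k$. Moreover:
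\begin{enumerate}[label=(\roman*)]
\item the local maxima of~$P$ correspond to the faces of~$M$;
\item the local minima of~$P$ are the non-cap vertices of~$M$ that have no lower neighbor other than caps;
\item the ascending darts in the contour of a hole are the edges $e(\nxt(a))$, where~$a$ is a dart of its cap.
\end{enumerate}
\end{lem}

\begin{proof}
A cap has no lower neighbor and its~$k$ darts are ascending. By Theorem~\ref{thmAB}, it is surrounded in~$Q(M)$ by~$k$ quadrangles labeled $(-1,0,1,0)$, which merge into a hole when it is deleted. Conversely, add in each hole a vertex labeled~$-1$ and join it to the corners labeled~$0$. This vertex is not a local maximum, so it belongs to the corresponding labeled map. The labels of the faces around it show that all its darts are ascending.

Deleting caps does not change the local maxima, which gives~(i). Let~$a$ be a dart of a cap and let~$c$ be the corner between~$a$ and $\nxt(a)$. The run in~\eqref{eqrun} is reduced to one corner of the cap, so~$e(a)$ is the only edge arriving at~$c$. Together with~\eqref{eqrun} for the other corners, this gives~(ii). It also shows that~$e(a)$ and $e(\nxt(a))$ are consecutive in the contour of a face of~$Q(M)$. This face is incident to the cap, which gives~(iii).
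\end{proof}

We identify a dart~$a$ of a cap with the corner of the hole at which~$e(a)$ ends. In this way, the darts of the cap are matched with the corners of the hole labeled~$0$, in the same clockwise order. In particular, a patch corresponds to a capped map without legs that has a single cap, with a distinguished dart at this cap.

\section{Reversing the delays}\label{secrev}

Let~$I$ and~$J$ be two nonempty sets of vertices in a finite connected graph, whose graph distance is denoted by~$d$. An \emph{$(I,J)$-labeling} is a labeling~$\ell$ such that
$$\ell\le1\text{ on }I\qquad\text{and}\qquad \ell\ge1\text{ on }J.$$
Its \emph{sources} are the vertices that have no lower neighbor, with the exception of the vertices of~$I$ labeled~$1$.

\begin{prop}[Reversal]\label{proprev}
For every $(I,J)$-labeling~$\ell$, there is a unique $(J,I)$-labeling~$\ell^*$ that has the same sources as~$\ell$ and satisfies $\ell^*(s)=1-\ell(s)$ at each source~$s$. The mapping $\ell\mapsto\ell^*$ is a bijection.
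\end{prop}

\begin{proof}
To an $(I,J)$-labeling, we associate its set of sources~$\Sigma$ and its restriction~$\lambda$ to~$\Sigma$. We claim that this is a bijection onto the pairs $(\Sigma,\lambda:\Sigma\to\Z)$ such that
\begin{equation}\label{eqdelay}
\lambda(s)-\lambda(s')<d(s,s')\qquad\text{and}\qquad 1-d(s,J)\le\lambda(s)\le d(s,I)
\end{equation}
for all $s\in\Sigma$ and $s'\in\Sigma\setminus\{s\}$, and that its inverse is given by
\begin{equation}\label{eqmin}
\ell(v)=\min\Big(1+d(v,I),\ \min_{s\in\Sigma}\big(\lambda(s)+d(v,s)\big)\Big).
\end{equation}
The proposition follows from the claim, because replacing~$\lambda$ by $1-\lambda$ in~\eqref{eqdelay} exchanges the roles of~$I$ and~$J$.

Let~$\ell$ be an $(I,J)$-labeling and let~$s$ be a source. The first step of a path leaving~$s$ cannot descend, so $\ell(v)\ge\ell(s)-d(s,v)+1$ for all $v\neq s$. This gives the first inequality of~\eqref{eqdelay}, and also $\ell(s)\le d(s,I)$ when $s\notin I$. When $s\in I$, we have $\ell(s)\le0$ by definition of a source. The inequality $\ell(s)\ge1-d(s,J)$ holds because~$\ell$ is $1$-Lipschitz. For the same reason, $\ell(v)$ is at most the right-hand side of~\eqref{eqmin}. To get equality, follow descending darts from~$v$ as long as possible. The path ends at a source or at a vertex of~$I$ labeled~$1$.

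Conversely, assume~\eqref{eqdelay} and define~$\ell$ by~\eqref{eqmin}. This function is $1$-Lipschitz, at most~$1$ on~$I$ and at least~$1$ on~$J$. At a vertex $s\in\Sigma$, the term of~\eqref{eqmin} indexed by~$s$ equals~$\lambda(s)$, and all the other terms are at least $\lambda(s)+1$. Hence $\ell(s)=\lambda(s)$, and~$s$ has no lower neighbor. As $\lambda(s)\le0$ when $s\in I$, the vertex~$s$ is a source. At a vertex $v\notin\Sigma$, consider a term that attains the minimum. If the distance in this term is positive, then~$v$ has a lower neighbor. Otherwise, $v\in I$ and $\ell(v)=1$. In both cases, $v$ is not a source.
\end{proof}

\begin{rem}\label{remrow}
The $(I,J)$-labelings form a distributive lattice, and the sources of~$\ell$ are the vertices whose label can be raised by~$1$. The function $2-\ell^*$ is the $(I,J)$-labeling in which these same vertices are exactly those whose label can be lowered by~$1$. This is the link with rowmotion.
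\end{rem}

We now apply this to D-patches. Consider a planar map with $m\ge1$ legs, which all lie in the same \emph{outer} face, and one of which is distinguished as the root. Let~$L$ be the set of vertices that have a leg, and let $O\supseteq L$ be the set of vertices of the outer face. We call this map
\begin{itemize}
\item a \emph{basin} if it carries an $(O,L)$-labeling: the legs are at label~$1$ and the outer labels are at most~$1$;
\item an \emph{island} if it carries an $(L,O)$-labeling: the legs are at label~$1$ and the outer labels are at least~$1$.
\end{itemize}
In both cases, we set $\ext=(\#\text{sources},\ \#\text{inner faces},\ \#\text{other vertices})$. Note that the sources of an island are its vertices with no leg and no lower neighbor.

\begin{lem}\label{lemD}
D-patches with~$m$ digons, basins with~$m$ legs and islands with~$m$ legs are in bijection, and the bijections preserve~$\ext$.
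\end{lem}

\begin{proof}
Proposition~\ref{proprev} relates basins to islands. Given a D-patch, we change the label of~$\rho$ from~$0$ to~$2$. This gives a height function in which~$\rho$ is a local maximum, and the status of the vertices at distance at least~$2$ from~$\rho$ is unchanged. We write the result as~$Q(M)$. Then $\rho=v_f$ for a face~$f$ whose largest label is~$1$. The digons are all incident to~$\rho$ exactly when the legs all lie in~$f$ at label~$1$. So~$M$ is a basin with outer face~$f$, and every basin is obtained once.

The neighbors of~$\rho$ are the vertices of~$O$ labeled~$1$. The local minima at distance at least~$2$ from~$\rho$ are therefore the sources of~$M$, and the local maxima at distance at least~$2$ correspond to its inner faces.
\end{proof}

\section{Decomposing patches and D-patches}\label{secdec}

We let $\cP_0=\{\bullet\}$, where~$\bullet$ stands for a single vertex.

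\begin{prop}\label{propdec}
For every $k\neq0$, there is a bijection
\begin{equation}\label{eqdec}
\cP_k\longrightarrow\cP_{k+1}\ \sqcup\bigsqcup_{i+j=k-1}\cP_i\times\cP_j
\end{equation}
under which~$\ext$ is additive. Here~$\bullet$ counts as $(0,0,1)$ in the first term, as $(0,1,0)$ when it is a left factor, and as $(1,0,0)$ when it is a right factor.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thmtree}]
Removing the root node decomposes~$\cT_k$ exactly as in~\eqref{eqdec}, and the numbers of right, left and unary leaves obey the same additivity rule. If the coordinates of the statistic of an element of~$\cP_k$ or~$\cT_k$ sum to~$N$, we define its size as $2N-2-k$. This is the number of edges of the map, by Euler's formula, or the number of inner nodes of the tree. In~\eqref{eqdec}, the sizes of the pieces add up to one less than the initial size. The bijection is thus obtained by induction on the size.
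\end{proof}

We will use two involutions, both denoted by a bar. For a patch~$P$, we obtain~$\bar P$ by replacing~$\ell$ by $1-\ell$, reversing the root edge and taking the mirror image. For a D-patch~$D$, we obtain~$\bar D$ by replacing~$\ell$ by $2-\ell$ at all the vertices except~$\rho$. Both involutions preserve~$\cP_k$ and exchange the first two coordinates of~$\ext$. We also set $\bar\bullet=\bullet$.

\subsection{Decomposing a patch}\label{secpos}

Let $k\ge1$ and $P\in\cP_k$. There are four cases, according to the face that lies to the right of the root edge.

\paragraph{An inner face labeled $(0,1,0,1)$.}
We delete the root edge and keep the root corner. This is a bijection onto~$\cP_{k+1}$, whose inverse joins the root corner to the third corner after it. Both ends of the deleted edge remain on the outer face, so each of them keeps a neighbor with the label of the other. Hence~$\ext$ is unchanged.

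\paragraph{The outer face.}
The root edge is a bridge, and we delete it. The right factor is the component of its origin, which keeps the root corner. The left factor is the other component, rooted at the first outer corner labeled~$0$ after the position of the bridge. This is a bijection onto the terms of~\eqref{eqdec} with $i,j\ge0$. An end of the bridge that does not become isolated keeps its status, as above. One that becomes isolated was a local minimum if it gives the right factor, and a local maximum if it gives the left factor.

\paragraph{An inner face labeled $(0,1,2,1)$.}
Let~$M$ be the capped map of~$P$, with cap~$o$ and distinguished dart~$a$, and let $h=\nxt(a)$. By Lemma~\ref{lemcap}, the root edge is~$e(h)$. By Theorem~\ref{thmAB}, the present case is the one in which~$h$ is ascending.

Let~$C$ be the component of the end of~$h$ in the subgraph induced by the labels at least~$1$. It is a planar map, and one of its faces, say~$F$, contains~$o$. We let~$U$ consist of the vertices of~$C$ and of all the vertices lying in its other faces. We cut out~$U$, so that $M=X\#Y$. The edges that leave~$U$ all lie in~$F$, and they go from label~$1$ to label~$0$. The outer vertices of~$Y$ belong to~$C$. Hence~$Y$ is an island with some number $q\ge1$ of legs, and we root it at $\rev(h)$. The map~$X$ is planar and has one new cap~$o'$, of degree~$q$, which we label~$-1$.

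In~$X$, the darts~$a$ and~$h$ are consecutive in a contour and form a path from~$o$ to~$o'$. We glue their two edges together across the corner between them, and we distinguish the resulting dart~$a$. This merges~$o$ and~$o'$ and keeps the number of faces. Around the merged cap, we read in clockwise order the dart~$a$, the $k-1$ other darts of~$o$, and the $q-1$ other darts of~$o'$. We obtain the capped map of a patch $P'\in\cP_{k+q-1}$. We let $D\in\cP_{-q}$ be the D-patch that corresponds to~$Y$ by Lemma~\ref{lemD}, and the image of~$P$ is $(P',D)$.

Conversely, let $q\ge1$, $P'\in\cP_{k+q-1}$, and let~$Y$ be an island with~$q$ legs. The clockwise order above shows that there is exactly one way to undo the gluing of the two edges. This gives~$X$. We form $M=X\#Y$ at the cap~$o'$, matching the root of~$Y$ with $\rev(h)$. This is a planar capped map in which~$h$ is ascending. The outer contour of~$Y$ has labels at least~$1$, and the vertices outside~$Y$ that are adjacent to it are labeled~$0$. So~$C$ contains this contour and is contained in~$Y$. It follows that~$U$ is the vertex set of~$Y$, and the two constructions are inverse to each other. We have a bijection onto the terms of~\eqref{eqdec} with $j<0$.

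It remains to follow~$\ext$, for which we use Lemma~\ref{lemcap}. The faces of~$M$ are those of~$X$ and the inner faces of~$Y$. A vertex of~$Y$ has no lower neighbor in~$M$ if and only if it has no leg and no lower neighbor in~$Y$. A non-cap vertex outside~$Y$ only loses higher neighbors and only gains edges to caps. Hence $\ext(P)=\ext(P')+\ext(Y)$.

\paragraph{An inner face labeled $(-1,0,1,0)$.}
Then~$\bar P$ belongs to the previous case. If its image is $(P',D)$, we send~$P$ to $(\bar D,\bar P')$. This accounts for the terms of~\eqref{eqdec} with $i<0$.

\subsection{Decomposing a D-patch}

Let $k=-m$ with $m\ge1$, and let $D\in\cP_k$. Let~$M$ be the corresponding basin, $x$ its root leg, and $h=\nxt(x)$. The origin of~$h$ is labeled~$1$ and the outer labels are at most~$1$, so~$h$ is not ascending. There are again four cases. Observe that the sources of a basin do not depend on the positions of its legs.

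\paragraph{The dart~$h$ is a leg.}
If $h=x$, then~$M$ is a single vertex with one leg, $\ext(M)=(0,0,1)$, and we send it to~$\bullet$. Otherwise, we delete~$x$ and take~$h$ as the new root. This is a bijection onto~$\cP_{k+1}$ that preserves~$\ext$.

\paragraph{The dart~$h$ is a level bridge.}
We delete~$x$ and cut the bridge into two legs~$h$ and~$\rev(h)$. We obtain an ordered pair of basins, rooted at these legs, with $m+1$ legs in total. The inverse operation joins the two roots into an edge and inserts a leg just before the first one. The outer vertices, the inner faces and the lower neighbors are unchanged, so~$\ext$ is additive. This accounts for the terms of~\eqref{eqdec} with $i,j<0$.

\paragraph{The dart~$h$ is level and is not a bridge.}
Let~$u$ be the end of~$h$. We proceed in two steps.

\smallskip\noindent\emph{Step 1: opening the edge.}
For a given underlying rooted map, the basins of the present case are the $(O,L\cup\{u\})$-labelings. By Proposition~\ref{proprev}, we may replace them by the $(L\cup\{u\},O)$-labelings without changing the sources. We then delete~$x$ and cut the edge of~$h$ into two legs~$h$ and $h'=\rev(h)$. The outer face merges with the inner face that lay to the right of~$h$. In the new contour, the arc from~$h$ to~$h'$ comes from this inner face, and the arc from~$h'$ to~$h$ comes from the former outer face.

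We thus obtain an element~$N$ of the set~$\cN$ of planar labeled maps with the following properties:
\begin{itemize}
\item there are $m+1$ legs, all at label~$1$ and in the same outer face, and one of them, $h$, is the root;
\item if~$h'$ is the first leg after~$h$ in the contour, the labels on the arc from~$h'$ to~$h$ are at least~$1$.
\end{itemize}
This step is a bijection onto~$\cN$. Its inverse joins~$h$ and~$h'$ into an edge, inserts a leg just before~$h$ and reverses the delays again. The vertices of~$N$ that have a leg are those of $L\cup\{u\}$. Hence the sources of~$M$ are the vertices of~$N$ with no leg and no lower neighbor. The number of inner faces of~$M$ is the total number of faces of~$N$.

\smallskip\noindent\emph{Step 2: detaching the low part.}
In the subgraph of~$N$ induced by the labels at least~$1$, let~$C$ be the component that contains the arc from~$h'$ to~$h$. Let~$F$ be the face of~$C$ that contains the outer face of~$N$. As in Section~\ref{secpos}, we let~$U$ consist of the vertices of~$C$ and of all the vertices lying in its other faces, and we cut out~$U$. This creates $p\ge0$ new legs, all in~$F$ and at label~$1$. The map~$Y$ is therefore an island with $m+1+p$ legs, and we root it at~$h$. No edge of the arc from~$h'$ to~$h$ has been cut, so the new legs are the~$p$ legs that follow the root.

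If $p=0$, then $Y=N$ and we set $P=\bullet$. If $p\ge1$, the map~$X$ has a single cap, of degree~$p$, whose neighbors are labeled~$0$. We label this cap~$-1$ and distinguish the dart given by the first new leg. Then~$X$ is the capped map of a patch $P\in\cP_p$. In both cases, the image of~$D$ is $(P,D')$, where $D'\in\cP_{-m-1-p}$ corresponds to~$Y$ by Lemma~\ref{lemD}.

Conversely, take $P\in\cP_p$ and an island~$Y$ with $m+1+p$ legs. If $p\ge1$, we glue the cap of~$P$ to the~$p$ legs that follow the root. The arc of the contour of~$Y$ that goes from the next leg to the root is left untouched and contains all the remaining legs. So the result belongs to~$\cN$. As in Section~\ref{secpos}, the component~$C$ contains the outer contour of~$Y$ and is contained in~$Y$, so that Step~2 gives back~$P$ and~$Y$. We have a bijection onto the terms of~\eqref{eqdec} with $i\ge0$.

The vertices of~$N$ with no leg and no lower neighbor are the sources of~$Y$ and, when $p\ge1$, the local minima of~$P$. The faces of~$N$ are the inner faces of~$Y$, together with the faces of~$X$ if $p\ge1$, or with the outer face if $p=0$. By Lemma~\ref{lemcap}, $\ext$ is additive, and the left factor~$\bullet$ counts as $(0,1,0)$.

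\paragraph{The dart~$h$ is descending.}
Let us read the last three cases on~$D$. The edge~$e(h)$ is the side of the distinguished digon that has this digon on its left when it is oriented toward~$\rho$. To its right lies a quadrangle, and we let~$w$ be the vertex opposite to~$\rho$ in it. By Theorem~\ref{thmAB}, if~$h$ is descending, then $w\neq\rho$ and~$w$ is labeled~$0$. If~$h$ is level, then~$w$ is the end of $e(\rev(h))$. This is~$\rho$ when~$h$ is a bridge, and another vertex, labeled~$2$, when it is not.

The involution $D\mapsto\bar D$ thus exchanges the present case with the previous one. If the image of~$\bar D$ is $(P,D')$, we send~$D$ to $(\bar D',\bar P)$. This accounts for the terms of~\eqref{eqdec} with $j\ge0$, and the right factor~$\bullet$ counts as $(1,0,0)$. The proof of Proposition~\ref{propdec} is complete.\qed

\section{Turning extrema into colors}\label{seccol}

In this section, maps have arbitrary genus and need not be connected.

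\subsection{Four statistics on hills}

A \emph{hill} is a labeled map whose labels are at least~$1$, whose legs are at label~$1$, and in which every component has a leg. The empty map is allowed. The \emph{shape} of a map with legs consists of its set of legs, their cyclic orders along the contours, their partition into components, and the genera of these components.

We call a face \emph{free} if it contains no leg. A vertex of a hill is a \emph{source} if it has no leg and no lower neighbor, and a \emph{summit} if it has no higher neighbor. For a hill~$Y$, we define
\begin{align*}
t_0(Y)&=(n_0,\ n_1,\ n_2),\\
t_1(Y)&=(\#\text{free faces},\ \#\text{non-sources},\ \#\text{sources}),\\
t_2(Y)&=(\#\text{non-summits},\ \#\text{summits},\ \#\text{free faces}),\\
t_3(Y)&=(\#\text{free faces},\ \#\text{summits},\ \#\text{non-summits}).
\end{align*}
Here~$n_i$ is the number of vertices whose label is~$i$ modulo~$3$, plus the number of free faces whose smallest label is $i+1$ modulo~$3$.

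\begin{prop}\label{prophill}
For $i\in\{1,2,3\}$, there is a bijection~$\Theta_i$ from hills to hills that preserves the shape and the number of edges, and such that $t_0\circ\Theta_i=t_i$.
\end{prop}

\subsection{Removing a layer}

A \emph{layer} is an unlabeled map~$X$ with caps, such that no cap has a leg and no edge has both ends at caps. We set
\begin{align*}
w(X)&=(\#\text{free faces},\ \#\text{non-cap vertices},\ 0),\\
w^*(X)&=(\#\text{non-cap vertices without legs},\ \#\text{faces},\ 0).
\end{align*}
We let~$\cG$ be the set of pairs $(X,Y')$ in which~$X$ is a layer, $Y'$ is a hill whose legs are exactly the darts of the caps of~$X$, the gluing $X\#Y'$ is defined, and each of its components has a leg. By Lemma~\ref{lemcut}, replacing~$Y'$ by a hill of the same shape keeps the pair in~$\cG$ and does not change the shape of $X\#Y'$. Finally, we write $\tau(a,b,c)=(c,a,b)$.

\begin{lem}\label{lemlayer}
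For $i\in\{0,1,2,3\}$, there is a bijection $\Phi_i:Y\mapsto(X,Y')$ from hills to~$\cG$ such that $X\#Y'$ has the same shape and the same number of edges as~$Y$, and
\begin{equation}\label{eqlayer}
t_i(Y)=w(X)+\tau\big(t_{i'}(Y')\big),
\end{equation}
where $0'=0$, $1'=2$, $2'=3$ and $3'=1$.
\end{lem}

\begin{proof}
\emph{The mapping~$\Phi_0$.}
We cut out the vertices with label at least~$2$ and subtract~$1$ from their labels. This gives a hill~$Y'$ and a layer~$X$, whose non-cap vertices are the vertices of~$Y$ labeled~$1$. This is clearly a bijection onto~$\cG$. By Lemma~\ref{lemcut}, the free faces of~$Y$ with smallest label~$1$ correspond to the free faces of~$X$, and the other ones are the free faces of~$Y'$. This gives~\eqref{eqlayer}.

\smallskip\noindent\emph{The mapping~$\Phi_1$.}
Consider a component of~$Y$. Let~$V$ be its vertex set and~$L$ the set of its vertices that have a leg. Its labeling is an arbitrary $(L,V)$-labeling, whose sources in the sense of Section~\ref{secrev} are those of the hill. We replace it by the $(V,L)$-labeling~$\ell^*$ of Proposition~\ref{proprev}. All labels are now at most~$1$, and the legs are still at label~$1$. We cut out the vertices with $\ell^*\le0$ and give them the labels $1-\ell^*$. This again gives a layer~$X$ and a hill~$Y'$, and defines a bijection onto~$\cG$.

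The sources of~$Y$ are those of~$\ell^*$, that is, the vertices with $\ell^*\le0$ that have no lower neighbor for~$\ell^*$. These are the summits of~$Y'$. The other vertices of~$Y$ are the non-cap vertices of~$X$ and the non-summits of~$Y'$. The free faces of~$Y$ are those of~$X$ and those of~$Y'$. This gives~\eqref{eqlayer}.

\smallskip
The last two mappings are obtained from the first two through a pair of auxiliary bijections.

\smallskip\noindent\emph{From~$Y$ to another hill~$Z$.}
We apply Theorem~\ref{thmAB} with opposite signs and set $Q'=-Q(-Y)$. Thus each face of~$Y$ receives a local minimum, with label one less than the smallest label of the face. The mapping $Y\mapsto Q'$ is a bijection from hills to the maps of Theorem~\ref{thmAB} whose labels are nonnegative, whose digons are labeled $(0,1)$, and in which every component has a digon. The mapping $Z\mapsto Q(Z-1)$ is a bijection between the same two sets. We define the hill~$Z$ by $Q(Z-1)=Q'$.

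The hills~$Y$ and~$Z$ lie on the same surface and have the same number of edges. Their legs are identified through the digons of~$Q'$. By~\eqref{eqrun}, the vertices of~$Q'$ are described as follows.
\begin{center}
\begin{tabular}{lll}
in $Y$ & in $Q'$ & in $Z$\\\hline
faces with legs & local minima incident to a digon & vertices with legs\\
free faces & other local minima & sources\\
summits & local maxima & faces\\
non-summits & other vertices & vertices with a lower neighbor
\end{tabular}
\end{center}
The contour order of the legs in a face of~$Y$ becomes their counterclockwise order around a vertex of~$Z$.

\smallskip\noindent\emph{From a layer~$X^*$ to a layer~$X$.}
We label the caps of~$X^*$ by~$-1$ and its other vertices by~$0$. Lemma~\ref{lemcap} then identifies layers with the maps with holes whose labels are all~$0$ or~$1$. We exchange these two labels and let~$X$ be the layer that corresponds to the result. To match the darts of the caps of~$X^*$ with those of~$X$, we match each corner of a hole that was labeled~$0$ with the corner that follows it. This respects the clockwise orders.

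The two layers lie on the same surface and have the same number of edges and the same legs. The non-cap vertices of each one are the faces of the other. The counterclockwise order of the legs around a vertex of~$X^*$ becomes their contour order in a face of~$X$. Hence $w(X)=w^*(X^*)$, and $(X^*,Y')\mapsto(X,Y')$ is a bijection from~$\cG$ to itself.

\smallskip\noindent\emph{The mappings~$\Phi_2$ and~$\Phi_3$.}
We define~$\Phi_2$ as the composition
$$Y\longmapsto Z\longmapsto\Phi_1(Z)=(X^*,Y')\longmapsto(X,Y'),$$
and~$\Phi_3$ as the same composition with~$\Phi_0$ in place of~$\Phi_1$. Both are bijections onto~$\cG$. The maps~$Y$, $Z=X^*\#Y'$ and $X\#Y'$ have the same number of edges, the same partition of the legs into components and the same genera. The contour order of the legs in~$Y$ is their counterclockwise order around the vertices of~$Z$ and of~$X^*$, which is their contour order in~$X$ and in $X\#Y'$. So the shape is preserved.

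By the table, the coordinates of~$t_2(Y)$ count the vertices of~$Z$ that have no leg and are not sources, the faces of~$Z$, and the sources of~$Z$. The analysis of~$\Phi_1$ then gives
$$t_2(Y)=w^*(X^*)+(\#\text{non-summits},\ \#\text{free faces},\ \#\text{summits})(Y')=w(X)+\tau\big(t_3(Y')\big).$$
Similarly, the coordinates of~$t_3(Y)$ count the sources of~$Z$, its faces, and its vertices with a lower neighbor. Under~$\Phi_0$, the sources of~$Z$ become the non-cap vertices of~$X^*$ without legs and the sources of~$Y'$. The vertices with a lower neighbor become the non-sources of~$Y'$. Hence
$$t_3(Y)=w^*(X^*)+(\#\text{sources},\ \#\text{free faces},\ \#\text{non-sources})(Y')=w(X)+\tau\big(t_1(Y')\big),$$
as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prophill}]
We let~$\Theta_i$ fix the empty hill, and we set
$$\Theta_i=\Phi_0^{-1}\circ(\mathrm{id}\times\Theta_{i'})\circ\Phi_i.$$
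In Lemma~\ref{lemlayer}, the hill~$Y'$ is empty or has fewer edges than~$Y$, so this defines~$\Theta_1$, $\Theta_2$ and~$\Theta_3$ by induction on the number of edges. By the same induction, they are bijections that preserve the shape and the number of edges. Finally, applying~\eqref{eqlayer} twice, we get
$$t_0\big(\Theta_i(Y)\big)=w(X)+\tau\big(t_0(\Theta_{i'}(Y'))\big)=w(X)+\tau\big(t_{i'}(Y')\big)=t_i(Y),$$
which completes the induction.
\end{proof}

\subsection{From hills to patches}

Let~$\cH$ be the set of maps with holes in which the other faces are quadrangles and every component has a hole. The statistics~$\ext$ and~$\col$ are defined on~$\cH$ as for patches. In a hole, we match each corner labeled~$0$ with the corner labeled~$1$ that follows it. The \emph{shape} of an element of~$\cH$ consists of its holes with their cyclically ordered corners, their partition into components, and the genera of these components.

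Let~$\cK$ be the set of pairs $(P^-,Y)$ with the following properties. The map $P^-\in\cH$ has labels at most~$1$, and each of its holes is declared old or new. The legs of the hill~$Y$ are the corners labeled~$0$ of the new holes, and their contour order in~$Y$ is their clockwise order around these holes. After gluing~$Y$ to the caps of the new holes, each component contains an old hole. These conditions only involve the shapes of~$P^-$ and~$Y$. We define two bijections from~$\cH$ to~$\cK$.

\paragraph{The mapping~$\Gamma_{\ext}$.}
Let~$M$ be the capped map of $P\in\cH$. We cut out its vertices with label at least~$1$, and we label the new caps~$-1$. We obtain a hill~$Y$ and a capped map with labels at most~$0$. The latter corresponds to a map~$P^-$ with labels at most~$1$, and we set $\Gamma_{\ext}(P)=(P^-,Y)$. Gluing gives the inverse mapping. By Lemmas~\ref{lemcut} and~\ref{lemcap}, the local minima of~$P$ are those of~$P^-$ and the sources of~$Y$. Its local maxima correspond to those of~$P^-$ and to the free faces of~$Y$. Hence
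\begin{equation}\label{eqE}
\ext(P)=\ext(P^-)+\tau\big(t_1(Y)\big).
\end{equation}

\paragraph{The mapping~$\Gamma_{\col}$.}
We now use Lemma~\ref{lemcap} conjugated by $\ell\mapsto1-\ell$. It encodes~$P$ by a labeled map in which the caps are labeled~$2$, their neighbors are labeled~$1$, and each face stands for a vertex of~$P$ with label one less than the smallest label of the face. We cut out the non-cap vertices with label at least~$2$, subtract~$1$ from their labels, and label the new caps~$2$. We obtain a hill~$Y$ and the encoding of a map~$P^-$ with labels at most~$1$, and we set $\Gamma_{\col}(P)=(P^-,Y)$. Gluing again gives the inverse mapping. By Lemma~\ref{lemcut}, the faces that do not go to~$Y$ keep their smallest label. Hence
\begin{equation}\label{eqC}
\col(P)=\col(P^-)+\tau\big(t_0(Y)\big).
\end{equation}

For both mappings, Lemma~\ref{lemcut} gives the shape of~$P$ from those of~$P^-$ and~$Y$, by the same rule. For both mappings also, $P$ has nonnegative labels if and only if the labels of~$P^-$ are all~$0$ or~$1$.

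\begin{proof}[Proof of Theorem~\ref{thmcol}]
On maps whose labels are all~$0$ or~$1$, the statistics~$\ext$ and~$\col$ coincide. By~\eqref{eqE}, \eqref{eqC} and Proposition~\ref{prophill}, the mapping
$$\Gamma_{\col}^{-1}\circ(\mathrm{id}\times\Theta_1)\circ\Gamma_{\ext}$$
therefore restricts to a shape-preserving bijection on the elements of~$\cH$ with nonnegative labels, and this bijection sends~$\ext$ to~$\col$.

The reflection $\ell\mapsto1-\ell$ exchanges the first two coordinates of~$\ext$, and also those of~$\col$. Conjugating by it, we obtain a shape-preserving bijection~$\Lambda$ on the elements of~$\cH$ with labels at most~$1$, such that $\col\circ\,\Lambda=\ext$. We finally set
$$\Psi=\Gamma_{\col}^{-1}\circ(\Lambda\times\Theta_1)\circ\Gamma_{\ext}.$$
This is a shape-preserving bijection on~$\cH$, and $\col\circ\,\Psi=\ext$ by~\eqref{eqE} and~\eqref{eqC}. It remains to restrict it to the connected maps of genus~$g$ that have a single hole, of degree~$2k$, with a distinguished corner labeled~$0$.
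\end{proof}

\section{Enumeration}\label{secenum}

\begin{proof}[Proof of Corollary~\ref{corgf}]
Let $W=\sum_{k\neq0}W_kz^k$. For a given number of vertices, $k$ is bounded from above and each~$\cP_k$ has finitely many elements. So~$W$ belongs to $\Z(\!(z^{-1})\!)[\![\alpha,\beta,\gamma]\!]$. Proposition~\ref{propdec} says that
$$W+S=z(\beta+W)(\alpha+W)+z^{-1}(\gamma+W),$$
where~$S$ is the coefficient of~$z^0$ in the right-hand side. Let $B=W+S$ and $(a,b,c)=(\alpha-S,\beta-S,\gamma-S)$. Then
$$B=z(a+B)(b+B)+z^{-1}(c+B).$$
As $1-z^{-1}$ is invertible, this equation has a unique solution without constant term. It is the generating function of all the unary-binary trees with at least one inner node, in which~$z$ marks the charge and $a$, $b$, $c$ mark the three kinds of leaves. By Lagrange inversion, the trees with~$n$ binary nodes and~$u$ unary nodes contribute
$$\frac{z^{n-u}}{n+u}\binom{n+u}{n}\,[y^{n+u-1}]\,(a+y)^n(b+y)^n(c+y)^u.$$
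Hence $[z^k]B=B_k(a,b,c)$, with~$B_k$ as in~\eqref{eqB}. For $k\ne0$, this is the formula for~$W_k$. For $k=0$, it is the equation for~$S$, which has a unique solution because every term of~$B_0$ has degree at least~$2$. The last statement follows from Theorem~\ref{thmcol}.
\end{proof}

For instance,
$$W_1=\alpha\beta\Big(1+(\alpha+\beta+2\gamma)+\big(2\alpha^2+2\beta^2+5\alpha\beta+10\alpha\gamma+10\beta\gamma+6\gamma^2\big)+\cdots\Big).$$
For $\alpha=v$ and $\beta=\gamma=1$, the terms of degrees~$3$ and~$4$ become $v(v+3)$ and $v(v+6)(2v+3)$, in agreement with the series of~\cite[Theorem~1.2]{BE25}. For $\alpha=\beta=\gamma=t$, the equation for~$S$ is~\eqref{eqR} with $R=t-S$.

\section{Open questions and further discussion}\label{secopen}

Like the bijection of~\cite{ADS}, ours is recursive, and the question of a non-recursive construction raised there remains open. The series~$B_0$ is symmetric in its three variables, and so is~$S$. This is natural for colors, but we do not know a direct operation on quadrangulations that explains it in terms of extrema.

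The six-vertex model gives an additional weight to the quadrangles that carry only two labels. These correspond to level edges through Theorem~\ref{thmAB}. The reversal of Proposition~\ref{proprev} does not preserve the number of level edges, so our bijections do not keep track of this weight.

Finally, in positive genus, height functions only describe the Eulerian orientations whose net flow across every closed curve is zero. We do not know whether Theorem~\ref{thmcol} has a counterpart for the other orientations, or for non-orientable surfaces.

\end{document}
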